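\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[all]{xy}

\newcommand{\shm}{\underline{\rm SHM}}
\newcommand{\kh}{\underline{\rm KHM}}
\newcommand{\khm}{\underline{\rm KHM}^-}
\newcommand{\khi}{\underline{\rm KHI}^-}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\bar\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\sps}{\mathfrak{s}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Minus versions of monopole and instanton knot Floer homology via pairs of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

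\begin{abstract}
Zhenkun Li defined minus versions of monopole and instanton knot Floer homology as direct limits of sutured Floer homologies, and equipped them with an Alexander grading, a $U$ map and an exact triangle. We give a short proof of his theorem in both theories. The grading is defined by extending a cohomology class to a closure, so the position of a Seifert surface relative to the sutures plays no role. Each by-pass triangle is realized over one pair of pants in the distinguished surface of a closure. The degree of $U$ is then half the Euler characteristic of two pairs of pants.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Statement of results}
Kronheimer and Mrowka \cite{KM10} defined the monopole and instanton homologies of a knot as the sutured Floer homologies of its exterior with two meridional sutures. These correspond to the hat version of Heegaard knot Floer homology. Etnyre, Vela-Vick and Zarev \cite{EVZ} showed that the minus version of the Heegaard theory is a direct limit of sutured groups, and Baldwin and Sivek \cite{BS16a} proposed taking the same limit in gauge theory. Li \cite{Li19} carried this out. The purpose of this paper is to give a simpler proof of his main result.

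\begin{thm}[Li \cite{Li19}]\label{thm_main}
Let $K$ be an oriented null-homologous knot in a closed connected oriented $3$-manifold $Y$, with a base point $p$ and a Seifert surface $S$ of genus $g$. The triple $(Y,K,p)$ determines, up to multiplication by a unit, a module $\khm(Y,K,p)$ over the mod $2$ Novikov ring $\mathcal R$. The surface $S$ determines a $\intg$-grading on it, with summands $\khm(Y,K,p,S,i)$, and the following are true.

(1) The summand $\khm(Y,K,p,S,i)$ vanishes when $i>g$.

(2) The module has an endomorphism $U$ of degree $-1$.

(3) The map $U:\khm(Y,K,p,S,i)\to\khm(Y,K,p,S,i-1)$ is an isomorphism when $i<1-g$.

(4) The map $U$ belongs to an exact triangle
\[
\xymatrix{
\khm(Y,K,p)\ar[rr]^{U}&&\khm(Y,K,p)\ar[dl]^{\pi}\\
&\kh(Y,K,p)\ar[lu]^{\delta}&
}
\]

(5) The map $\pi$ is an isomorphism in Alexander grading $g$. In particular, $\khm(Y,K,p,S,g)\neq0$ if $Y=S^3$ and $S$ has minimal genus.
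\end{thm}

\begin{thm}[Li \cite{Li19}]\label{thm_instanton}
Theorem \ref{thm_main} also holds in instanton theory, for a complex vector space $\khi(Y,K,p)$ and with $\underline{\rm KHI}$ in place of $\kh$.
\end{thm}

The modules and the maps are those of \cite{Li19}. We do not treat the other topics of that paper, namely sutured solid tori, knots representing torsion classes, and the surgery formula.

\subsection{Outline of the proof}
We discuss monopoles until Section \ref{sec_instanton}. Let $M$ be the exterior of $K$, and let $\Ga_n$ be a pair of sutures of class $\pm(\lambda-n\mu)$. There are two by-pass maps
\[\psi^n_\pm:\shm(-M,-\Ga_n)\to\shm(-M,-\Ga_{n+1}).\]
The limit is taken along $\psi_-$, and $\psi_+$ induces $U$. The difficulty is to grade these groups and to find the degrees of the maps, because each group is computed in a closure of $M$ which is not unique.

Baldwin and Sivek \cite{BS22} constructed a grading from a surface meeting the suture twice. Li \cite{Li19} allows more intersection points. He stabilizes the surface to correct a parity, pairs off the points in order to close it up, and shows by a combinatorial argument that the outcome is well defined. He then finds the effect of a stabilization by following spin${}^c$ structures between closures, using sutured decompositions and the trefoil as a test case. Ghosh and Li \cite{GL}, with input from Kavi \cite{Kavi}, and Wang \cite{Wang} extended these results to general sutured manifolds. Later treatments, such as \cite{LY} and \cite{TY}, also work with stabilized surfaces.

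Our proof uses no pairings, stabilizations or test cases. It has three steps.

In Section \ref{sec_grading} we extend the class $\al\in H^1(M)$ dual to $S$ over a closure, and ask only for a grading up to an overall shift. The choice of extension is handled by symplectic linear algebra, and the choice of gluing map by the adjunction inequality in a mapping torus.

In Section \ref{sec_shift} we view a closure as a surface bundle in which $M$ has been inserted along a curve of the fibre. A by-pass moves $M$ from one cuff of a pair of pants to the next. Three such moves restore the closure, so a by-pass triangle has total degree zero. The positive and negative triangles use two pairs of pants which share two cuffs. Their union has Euler characteristic $-2$, and this gives $U$ degree $-1$.

In Section \ref{sec_limit} we deduce the theorem from exactness and the known properties of $\kh$.

We use the same foundations as \cite{Li19}, recalled in Section \ref{sec_prelim}, and none of its results. Several ideas are borrowed. Theorem \ref{thm_grading} is a cohomological counterpart, for torus boundary, of \cite[Theorem 1.12]{GL}. The comparison of two closures through a mapping torus comes from \cite{KM10,BS15}, and Li applied it to gradings in \cite[Section 3.2]{Li19}. Lemma \ref{lem_pants} is modelled on the description of a Legendrian stabilization on a page of an open book \cite{Etnyre}. The Euler class calculation in Section \ref{sec_shift} amounts to the known value of the Chillingworth class on a bounding pair map \cite{Johnson}.

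\section{Preliminaries}\label{sec_prelim}
\subsection{Closures and monopole Floer homology}
Write $I=[-1,1]$. Singular homology and cohomology have integer coefficients. The ring $\mathcal R$ is a field, and $\doteq$ denotes equality up to a unit.

Suppose $(M,\ga)$ is a balanced sutured manifold. Choose a connected \emph{auxiliary surface} $T$ of positive genus with $\partial T\cong\ga$, and form the \emph{pre-closure} $E=M\cup(T\times I)$. Its boundary consists of two copies of a closed surface $R$. Joining them by a product $J=R\times I$ gives a \emph{closure} $X=E\cup J$, whose genus means $g(R)$. A closure also carries a non-separating curve $\eta\subset R$, which defines a local system. Following \cite{KM10}, let $HM(X|R)$ be the sum of the monopole Floer groups $HM(X,\sps)$ over the spin${}^c$ structures with $c_1(\sps)[R]=2g(R)-2$. It is finite dimensional.

A class $\Sigma\in H_2(X)$ grades this group: the summand of $\sps$ has degree $\frac12c_1(\sps)[\Sigma]\in\intg$. A class in $H^1(X)$ grades it through its Poincar\'e dual.

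\begin{lem}[Kronheimer and Mrowka \cite{KM07}, {\cite[Section 2]{KM10}}]\label{lem_basic}
The following hold for any local coefficients.

(1) If $HM(X,\sps)\neq0$ and $F\subset X$ is a closed oriented surface without sphere components, then $|c_1(\sps)[F]|\leq-\chi(F)$.

(2) A cobordism map preserves the gradings given by classes on its two ends, provided these classes are homologous in the cobordism $W$. This is the case if their duals are restrictions of one class in $H^1(W)$. On a disconnected end, the degrees add.
\end{lem}

Now suppose $M$ is connected, $\partial M$ is a torus, and $\ga$ consists of two essential curves. Let $\si$ be a component of $\ga$, and let $m\subset\partial M$ be a curve meeting $\si$ once. Given an oriented surface $F$ and an annulus $A\subset F$ with oriented core $a$, let
\[E(F,a,\si,m)\]
be the result of replacing the solid torus $A\times I\subset F\times I$ by $M$. Here $\ga$ is identified with $\partial A\times\{0\}$, the curve $\si$ with the component oriented like $a$, and $m$ with a meridian of $A\times I$. Up to adding a boundary collar, it is the same to replace a thin tube around $a\times\{0\}$. We call $F\times\{1\}$ the \emph{top} and $F\times\{-1\}$ the \emph{bottom}. Changing $m$ to $m\pm\si$ only changes the identification of the top with $F$, by one Dehn twist about $a$.

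Every pre-closure of $(M,\ga)$ has the form $E(R,a,\si,m)$, with $a$ non-separating and $T=R\setminus{\rm int}(A)$. A closure is then specified by $\eta$ and a gluing diffeomorphism $h:R\to R$ from the top to the bottom.

Suppose further that $M$ is the exterior of $K$ and $\ga$ is meridional. Take $m=\partial S$ and $h=id$, and choose a curve $a^*\subset R$ meeting $a$ once. Replacing a disk of the torus $a^*\times S^1$ by $S$ gives a closed surface $\bar S$ of genus $g+1$, which defines the \emph{Alexander grading} on $\kh$.

\begin{thm}[Kronheimer and Mrowka {\cite[Section 5]{KM10}}; see also {\cite[Section 3]{BS22}}]\label{thm_hat}
The group $\kh(Y,K,p)$ vanishes in Alexander gradings $|i|>g$. If $Y=S^3$ and $S$ has minimal genus, then it is nonzero in gradings $\pm g$.
\end{thm}

\subsection{Canonical maps}
The groups of the different closures are related by canonical isomorphisms, which are defined and transitive up to units. Together they form $\shm(M,\ga)$. We need the following description of these maps.

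\begin{thm}[Baldwin and Sivek {\cite[Section 5]{BS15}}]\label{thm_canonical}
(1) Suppose $X=E\cup J$ and $X'=E'\cup J'$ are closures of $(M,\ga)$, and $C:E\to E'$ is a diffeomorphism which is the identity on $M$. Then the canonical map is induced by a cobordism obtained from $X\times[0,1]$ by attaching $(-1)$-framed $2$-handles along curves in fibres of $J$. Its outgoing end is identified with $X'$ by an extension of $C$.

(2) Suppose a closure $X$ of genus at least $4$ contains $F_0\times S^1$, where $F_0\subset T$ is a two-holed torus with connected complement which is fixed by the gluing map. Suppose $\eta\cap F_0$ is an arc joining the two boundary circles. Removing $F_0\times S^1$ and gluing the two resulting tori gives a closure $X_0$ of genus one less. The canonical map from $X_0$ to $X$ is obtained from an excision cobordism by inserting a fixed element at an extra incoming end. This cobordism is a product over the part of $X$ outside a neighborhood of $F_0\times S^1$.
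\end{thm}

The construction in (1) involves factoring diffeomorphisms of $R$ into Dehn twists. We have chosen all the twists to be positive, which is possible on a closed surface.

\subsection{By-passes and gluing maps}
Suppose a disk $D\subset\partial M$ meets a suture $\ga_1$ in three parallel chords. The \emph{by-pass arc} $b_1\subset D$ crosses the middle chord and ends on the other two. Rotating the picture in $D$ gives the other sutures $\ga_2,\ga_3$ and arcs $b_2,b_3$ of a \emph{by-pass triangle}. We read these indices mod $3$.

Let $N$ be $(M,\ga_i)$ with a contact $1$-handle, that is, a copy of $({\rm band})\times I$, attached at the ends of $b_i$. Close up $b_i$ to a curve $\be\subset\partial N$ by an arc over the handle which crosses the suture once. Attaching a contact $2$-handle along $\be$ cancels the $1$-handle topologically and produces $(M,\ga_{i+1})$; see Ozbagci \cite{Ozbagci}. Let $N_\be$ be the result of surgery on an interior push-off of $\be$, framed by $\partial N$. Then $\be$ bounds a disk in $N_\be$, and cutting along this disk gives $N$ with the $2$-handle attached.

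\begin{thm}[Baldwin and Sivek {\cite[Sections 4 and 5]{BS16a}}]\label{thm_bypass}
Any closure $X$ of $N$ is a closure of $(M,\ga_i)$, and the surgered manifold $X_\be$ is a closure of $(M,\ga_{i+1})$. In both cases the auxiliary surface contains that of $N$. With orientations reversed, the trace of the surgery induces a map
\[\shm(-M,-\ga_i)\to\shm(-M,-\ga_{i+1})\]
which is independent of $X$ up to a unit. These three by-pass maps form an exact triangle.
\end{thm}

We only need triangles on a torus in which the three arcs of the suture outside $D$ join antipodal points of $\partial D$. Let $\si_i$ be the oriented component of $\ga_i$ which contains the middle chord. It consists of one outside arc and a diameter of $D$. The other component contains the other two outside arcs and both ends of $b_i$. Therefore
\[\si_1+\si_2+\si_3=0\in H_1(\partial M).\]

Let $M$ be the exterior of $K$, with meridian $\mu$ and Seifert longitude $\lambda$. Put $v_n=\lambda-n\mu$ for $n\geq1$. Let $\Ga_n$ and $\Ga_\infty$ be the pairs of sutures of class $\pm v_n$ and $\pm\mu$, and write
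\[V_n=\shm(-M,-\Ga_n),\qquad V_\infty=\shm(-M,-\Ga_\infty)=\kh(-Y,K,p).\]
There are two triangles with $(\ga_1,\ga_2,\ga_3)=(\Ga_n,\Ga_{n+1},\Ga_\infty)$. They have $(\si_1,\si_2,\si_3)=\pm(v_n,-v_{n+1},-\mu)$, and we write their exact triangles as
\begin{equation}\label{eq_triangle}
V_n\xrightarrow{\ \psi^n_\pm\ }V_{n+1}\xrightarrow{\ \pi^n_\pm\ }V_\infty\xrightarrow{\ \delta^n_\pm\ }V_n .
\end{equation}

A by-pass adds a contact layer $\partial M\times[0,1]$ to $M$. By Li's earlier gluing theorem \cite{Li18}, a composition of by-pass maps depends, up to a unit, only on the isotopy class rel boundary of the total layer, and it is natural under diffeomorphisms. The layers are described by Honda's classification.

\begin{thm}[Honda {\cite[Section 4]{Honda}}]\label{thm_honda}
(1) The layer from $\ga_i$ to $\ga_{i+1}$ is a basic slice. Up to isotopy rel boundary there are two basic slices with this boundary, and their relative Euler classes are dual to $\pm\si_{i+2}$.

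(2) Suppose two basic slices are stacked, with less than half a turn of total twisting. If their Euler classes add up to that of a basic slice with the same boundary as the union, then the union is that basic slice.

(3) Two basic slices from $\Ga_n$ to $\Ga_{n+1}$ and from $\Ga_{n+1}$ to $\Ga_{n+2}$ may exchange their Euler classes without changing their union.
\end{thm}

The following consequence is standard; compare \cite{EVZ}.

\begin{cor}\label{cor_relations}
We have
\[\psi^{n+1}_-\psi^n_+\doteq\psi^{n+1}_+\psi^n_-,\qquad
\pi^{n+1}_\pm\psi^{n+1}_\mp\doteq\pi^n_\pm,\qquad
\psi^n_\mp\delta^n_\pm\doteq\delta^{n+1}_\pm .\]
\end{cor}
\begin{proof}
All the triples $(\partial M,\ga_i,b_i)$ are related by orientation preserving diffeomorphisms, so the sign in Theorem \ref{thm_honda}(1) is always the same. Up to this common sign, the Euler classes for $\psi^n_\pm,\pi^n_\pm,\delta^n_\pm$ are dual to $\mp\mu,\pm v_n,\mp v_{n+1}$. The first relation follows from part (3) of the theorem. The others follow from part (2), because $v_{n+1}+\mu=v_n$ and $v_{n+1}-\mu=v_{n+2}$.
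\end{proof}

\section{A relative Alexander grading}\label{sec_grading}
\subsection{The construction}
In this section $M$ is connected, $\partial M$ is a torus, $\ga$ consists of two essential curves, and $\al$ is any class in $H^1(M)$.

\begin{defn}
An \emph{adapted closure} is a closure $X$ of $(M,\ga)$ of genus at least $3$, together with a class $\ba\in H^1(X)$ extending $\al$, such that $\ba(u)=1$ for some simple closed curve $u\subset T$ which does not separate $T$.
\end{defn}

We call a map \emph{homogeneous} if it shifts all degrees by the same integer.

\begin{thm}\label{thm_grading}
Adapted closures exist, and the canonical map between any two of them is homogeneous.
\end{thm}

Thus the gradings which adapted closures define on $\shm(M,\ga)$ differ only by shifts. We call these gradings, and all their shifts, the \emph{$\al$-gradings}. For example, the Alexander grading on $\kh$ is an $\al$-grading for the class dual to $S$, since we can choose $u$ to meet $a^*$ once.

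\begin{cor}\label{cor_same}
Two adapted closures define the same grading on $\shm(M,\ga)$ if the tuples $(X,R,\eta,\ba)$ are diffeomorphic. The diffeomorphism need not respect the embeddings of $M$.
\end{cor}
\begin{proof}
The two graded groups have the same highest nonzero degree, unless both vanish. So the canonical isomorphism, being homogeneous, has degree zero.
\end{proof}

The proof of Theorem \ref{thm_grading} occupies the rest of the section. We begin with the pre-closure $E=E(R,a,\si,m)$.

\begin{lem}\label{lem_extension}
(1) Restriction to the bottom identifies the extensions of $\al$ over $E$ with the classes $\theta\in H^1(R)$ satisfying $\theta(a)=\al(\si)$.

(2) For two adapted closures of the same genus, there is a diffeomorphism $C:E\to E'$ which is the identity on $M$ and matches the two classes.
\end{lem}
\begin{proof}
The manifold $E$ deformation retracts to the union of $M$ and the bottom, and these meet in an annulus. Part (1) follows from the Mayer--Vietoris sequence.

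For (2), identify both pre-closures with $E$, and write the two classes on $R$ as intersection numbers $\langle\cdot,z\rangle$ and $\langle\cdot,z'\rangle$. Put $k=\al(\si)$. Then $\langle u,z\rangle=1$, and $a-ku$ is orthogonal to $u$ and $z$. It is also primitive, since $a\cup u$ does not separate $R$. Hence $u,z,a-ku$ extend to a symplectic basis, and so do $u',z',a-ku'$. It follows that some diffeomorphism $f$ of $R$ fixes $[a]$ and sends $z$ to $z'$. The Torelli group acts transitively on the oriented non-separating curves in a homology class \cite[Lemma 6.2]{Putman}, so we may take $f$ to be the identity on $A$. Let $C$ be the identity on $M$ and $f\times id$ on $T\times I$.
\end{proof}

\subsection{The degree of a canonical map}
\begin{lem}\label{lem_fibred}
Suppose $B$ fibres over the circle with fibre $R$, where $g(R)\geq2$. Let $e$ be the Euler class of the tangent planes to the fibres. In the grading given by any $\zeta\in H^1(B)$, the group $HM(B|R)$ is concentrated in degree $-\frac12(e\cup\zeta)[B]$.
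\end{lem}
\begin{proof}
Let $Z$ be dual to $\zeta$. Add to a large integer multiple $l$ of the closed $1$-form defining the fibration a closed form representing $\pm\zeta$. The sum has no zeros, so it defines a fibration whose fibre $F_\pm$ represents $l[R]\pm Z$; compare \cite{Thurston}. Its plane field is homotopic to the original one, so $\chi(F_\pm)=e[F_\pm]<0$. If $\sps$ contributes to $HM(B|R)$, then $(c_1(\sps)+e)[R]=0$, and Lemma \ref{lem_basic}(1) gives
\[\pm(c_1(\sps)+e)[Z]=(c_1(\sps)+e)[F_\pm]\leq0 .\]
Hence $c_1(\sps)[Z]=-e[Z]$.
\end{proof}

Suppose $X=E\cup J$ and $X'=E\cup J'$ are closures with the same pre-closure, and $\ba\in H^1(X)$ and $\ba'\in H^1(X')$ agree on $E$. The two classes glue to a class on the space $X\cup_EX'$. Let $\zeta$ be its restriction to $B=J\cup J'$, which is an $R$-bundle over the circle.

\begin{prop}\label{prop_degree}
The canonical map from $HM(X|R)$ to $HM(X'|R)$ is homogeneous of degree $-\frac12(e\cup\zeta)[B]$, where $B$ is oriented like $J'$.
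\end{prop}
\begin{proof}
The cobordism of Theorem \ref{thm_canonical}(1) is the union of $E\times[0,1]$ and a manifold $L$, which consists of $J\times[0,1]$ and the $2$-handles. We have $\partial L=B$. Shrink $L$ into the interior and remove it. What remains is a cobordism $W$ from $X\sqcup B$ to $X'$, and $W$ is homotopy equivalent to $X\cup_EX'$. So $\ba$, $\zeta$ and $\ba'$ are restrictions of one class on $W$.

By the composition law \cite[Section 2]{KM10}, the canonical map is $y\mapsto HM(W)(y\otimes w)$, where $w$ is the relative invariant of $L$. Only the component of $w$ in $HM(B|R)$ contributes, since the copies of $R$ in $X$ and $B$ are homologous in $W$. Now apply Lemmas \ref{lem_basic}(2) and \ref{lem_fibred}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_grading}]
For two adapted closures of the same genus, combine Lemma \ref{lem_extension}(2) and Proposition \ref{prop_degree}. It remains to construct adapted closures, and to compare one pair in each two consecutive genera.

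Choose $u\subset T$ and a genus two subsurface $R_0\subset R$, with one boundary circle, which contains $A$ and $u$. Choose $\theta$ vanishing on $R\setminus R_0$, with $\theta(a)=\al(\si)$ and $\theta(u)=1$. On both the top and the bottom, the corresponding class on $E$ vanishes outside $R_0$ and takes the value $1$ on $u$. Since the mapping class group of $R_0$ is transitive on primitive classes, some gluing map supported in $R_0$ matches these two restrictions. The class then extends over $X$, and we have an adapted closure.

After adding a multiple of the dual of $R$, we may assume that $\ba$ vanishes on $(R\setminus R_0)\times S^1$. It is then dual to a surface $\Sigma$ disjoint from this region. If $g(R)\geq4$, choose $F_0\subset R\setminus R_0$ and $\eta$ as in Theorem \ref{thm_canonical}(2). The surface $\Sigma$ makes $X_0$ an adapted closure, and the excision cobordism contains $\Sigma\times[0,1]$. So the canonical map between $X_0$ and $X$ has degree zero.
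\end{proof}

\section{The degrees of the by-pass maps}\label{sec_shift}
From now on $M$ is the exterior of $K$ and $\al$ is dual to $S$, so that $\al(\mu)=1$ and $\al(\lambda)=0$. We describe closures of $M$, and reverse their orientations before taking Floer homology. The goal of this section is the following.

\begin{prop}\label{prop_shift}
Suppose $n\geq1$, and fix an $\al$-grading on $V_n$.

(1) For each of the two triangles (\ref{eq_triangle}), there are $\al$-gradings on $V_{n+1}$ and $V_\infty$ for which all three maps have degree zero.

(2) These can be chosen so that the two gradings on $V_{n+1}$ differ by a shift of one. The direction of the shift is independent of $n$ and $K$.
\end{prop}

\subsection{A by-pass on a pair of pants}
Fix one of the two triangles, and let $N$ and $\be$ belong to the arc $b_1$. Let $P$ be a pair of pants with oriented boundary $a_1\cup a_2\cup a_3$. We also write $a_i$ for the core of a collar of that cuff. In the next lemma $M$ is slightly shrunk, so that it misses the surgery.

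\begin{lem}\label{lem_pants}
We can identify $N$ with $E(P,a_1,\si_1,\si_3)$ so that $[\be]=\pm([a_2]-[\si_2])$ in $H_1(N)$. There is then a diffeomorphism
\[N_\be\to E(P,a_2,\si_2,\si_3)\]
which is the identity on $M$, on the bottom and on $\partial P\times I$, and is one Dehn twist about $a_3$ on the top. The same holds after a cyclic permutation of the indices.
\end{lem}
\begin{proof}
Identify $\partial M$ with $\partial(A\times I)$, using $\si_3$ as the meridian. Both feet of the $1$-handle lie on the component of $\ga_1$ other than $\si_1$. So $A$ and the band form a pair of pants, and $N=E(P,a_1,\si_1,\si_3)$. Its other two cuffs are the outside arcs of $\si_2$ and $\si_3$, closed up over the handle. We label them $a_2$ and $a_3$ respectively. This is no restriction, as $P$ has a diffeomorphism which fixes one cuff and exchanges the others. Replacing the path over the handle by $b_1$ turns $a_j$ into $\si_j$, for $j=2,3$. This gives the formula for $[\be]$.

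The curve $\be$ crosses $a_1$ once, and crosses one of $a_2,a_3$ once. The cuff which it misses survives the $2$-handle attachment as a component of $\ga_2$, so that cuff is $a_2$.

Now replace $M$ by a solid torus $V$ with meridian $\si_3$. This turns $N$ into $P\times I$, with $V$ a tube around $a_1$. Since $\si_3$ bounds in $V$, the curve $\be$ is now homologous to $\pm a_3$. It consists of an arc on the top and an arc $\tau$ on the bottom, both joining $a_1$ to $a_3$. Two such arcs in $P$ differ by $j$ twists about $a_1$ and $k$ twists about $a_3$, and then $[\be]=\pm j[a_1]\pm k[a_3]$. Thus $j=0$ and $k=\pm1$. In other words, $\be=t(\partial(\tau\times I))$, where $t$ is one Dehn twist about $a_3$ on the top and is the identity on the rest of $\partial(P\times I)$.

Choose an arc $\tau'$ from $a_1$ to $a_2$ which misses $\tau$ and the support of $t$. The disks $\tau\times I$ and $\tau'\times I$ cut $P\times I$ into a ball. On the other hand, cutting $(P\times I)_\be$ along the disk bounded by $\be$ gives $V$ with a collar and a cancelling pair of handles. The disk $\tau'\times I$ survives in this solid torus, and it is a meridian disk because it meets $a_2$ once. So $t$ carries one complete system of meridians to another, and it extends to a diffeomorphism
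\[P\times I\to(P\times I)_\be .\]

This extension matches the two solid tori obtained by cutting along $\tau\times I$ and along the disk bounded by $\be$. After an isotopy, it therefore takes a tube around $a_2$ onto $V$. The meridian of the tube goes to $\pm\si_3$. The longitude given by $P$ is parallel to the suture $a_2$, which $t$ fixes, so it goes to $\si_2$. Put $M$ back in place of the tube and of $V$, and take the inverse map.
\end{proof}

\subsection{The two triangles in one closure}
\begin{proof}[Proof of Proposition \ref{prop_shift}]
Let $\pm(\si_1,\si_2,\si_3)$ be the triples of the two triangles. Glue pairs of pants $P_+$ and $P_-$ along two cuffs, to form a two-holed torus $Q$ in which
\[\partial P_+=a_1+a_2+c_+,\qquad\partial P_-=-a_1-a_2+c_- .\]
Let $R=Q\cup F$, where $F$ is another two-holed torus, and let $u\subset F$ be a non-separating curve. Choose $\theta\in H^1(R)$ with
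\[\theta(a_1)=\al(\si_1),\qquad\theta(a_2)=\al(\si_2),\qquad\theta(u)=1 .\]
Then $\theta(c_\pm)=\pm\al(\si_3)$. Extend $\al$ over $E_1=E(R,a_1,\si_1,\si_3)$ using $\theta$, and let $\theta'$ be the restriction to the top. Both $\theta$ and $\theta'$ are primitive, so some gluing map matches them, and we may assume that it fixes a point $x\in F$. We obtain an adapted closure $X_1$ of $(M,\Ga_n)$ containing a circle $\{x\}\times S^1$. It suffices to treat the grading which $X_1$ defines on $V_n$.

\medskip
\textbf{Step 1: going around one triangle.} We treat $P_+$ and write $a_3=c_+$. The argument for $P_-$ is the same, since reversing both $a_1$ and $\si_1$ does not change $E_1$.

Enlarge $P_+$ to contain annuli around its cuffs, and apply Theorem \ref{thm_bypass} and Lemma \ref{lem_pants} over it. As $\theta(a_2)=\al(\si_2)$, our class vanishes on $\be$ and extends over the trace of the surgery. The new closure $X_2$ is adapted, because $u$ is untouched, and the by-pass map from $X_1$ to $X_2$ has degree zero. The lemma identifies the new pre-closure with $E(R,a_2,\si_2,\si_3)$. The class on it is still $\al$ on $M$ and $\theta$ on the bottom. By Corollary \ref{cor_same}, we can use this identification to regard $X_2$ as a closure without changing the grading on $V_{n+1}$.

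Change the meridian from $\si_3$ to $\si_1=-\si_3-\si_2$, which costs one twist about $a_2$ on the top. We are now in the starting position, with the indices advanced by one. Repeating twice, we represent the three by-pass maps by maps of degree zero between adapted closures
\[X_1\to X_2\to X_3\to X_4 .\]
We must show that $X_4$ and $X_1$ define the same grading on $V_n$.

The pre-closure of $X_4$ has been identified with $E_1$, by a map which is the identity on $M$, on the bottom and on $F\times I$. On the top, each $a_i$ has been twisted once by Lemma \ref{lem_pants} and once by a change of meridian. So its total exponent is some $k_i\in\{0,\pm2\}$. The identification respects the cohomology classes, by Lemma \ref{lem_extension}(1), and the surgeries did not change the class $\theta'$ on the top. Hence the product of the twists preserves $\theta'$. Since $\theta'(a_i)=\theta(a_i)$, this says that
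\[\sum_ik_i\,\theta(a_i)\,[a_i]=0\in H_1(R).\]
As $R\setminus P_+$ is connected, the only relation among the $[a_i]$ is that their sum vanishes. So the three numbers $k_i\theta(a_i)$ are equal. But the $|\theta(a_i)|$ are $n$, $n+1$ and $1$, which forces every $k_i$ to be zero.

The identification therefore extends by the identity on $J$ to a diffeomorphism $X_4\to X_1$. The classes agree on the pre-closure and on $\{x\}\times S^1$, so they agree. Corollary \ref{cor_same} now gives (1).

\medskip
\textbf{Step 2: comparing the two triangles.} Let $X_2^\pm$ be the closures of $(M,\Ga_{n+1})$ obtained from $X_1$ using $P_\pm$. Both pre-closures are identified with $E(R,a_2,\si_2,\si_3)$, carrying the same class. On the top, the identifications are single twists about $c_+$ and $c_-$. These curves are homologous up to sign, the class is nonzero on them, and both twists pull it back to $\theta'$. So the twists have the same handedness.

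Apply Proposition \ref{prop_degree} to $X_2^+$ and $X_2^-$. The monodromy of $B$ consists of opposite twists about $c_+$ and $c_-$. Thus
\[B=(Q\times S^1)\cup(F\times S^1),\]
where the circle factors $s_Q$ and $s_F$ satisfy $[s_Q]=[s_F]\pm[c_+]$. Choose a vector field on $R$ which is nonzero and parallel to $c_\pm$ on the twisting annuli. It defines a vector field along the fibres of $B$, whose zeros show that $e$ is dual to
\[\chi(Q)[s_Q]+\chi(F)[s_F].\]
The circle $s_F$ is the difference of the circles $\{x\}\times S^1$ in $X_2^+$ and $X_2^-$. The surgeries did not change the value of the class on this circle, so $\zeta(s_F)=0$. It follows that $\zeta(s_Q)=\pm\theta(c_+)=\pm\al(\mu)$, and the canonical map has degree
\[-\tfrac12\chi(Q)\,\zeta(s_Q)=\pm1 .\]
The sign depends only on the local model in Lemma \ref{lem_pants} and on $\al(\si_3)$. Neither depends on $n$ or $K$, and (2) follows.
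\end{proof}

Which triangle is called positive is a convention, and Corollary \ref{cor_relations} is symmetric in the two signs. We fix the convention so that $\psi^n_+$ has degree $-1$ in the gradings for which $\psi^n_-$ has degree zero.

\section{The direct limit}\label{sec_limit}
\subsection{The construction}
Since all our maps are defined up to units, we first record how to take their limits.

\begin{lem}\label{lem_limit}
Suppose $f_n:A_n\to A'_n$, $n\geq1$, are maps between two direct systems of vector spaces which commute with the structure maps up to units. Then the $f_n$ can be rescaled to commute strictly, and the induced map of limits is unique up to a unit.
\end{lem}
\begin{proof}
Rescale $f_2,f_3,\dots$ in turn. Suppose $\{f_n\}$ and $\{r_nf_n\}$ both commute strictly, where the $r_n$ are units. If one limit map is zero, so is the other. If not, the composition $A_n\to A'_{n+1}$ is nonzero for all large $n$, and this forces $r_{n+1}=r_n$.
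\end{proof}

\begin{defn}[Li \cite{Li19}]
Let $\khm(-Y,K,p)$ be the direct limit $H$ of
\[V_1\xrightarrow{\ \psi^1_-\ }V_2\xrightarrow{\ \psi^2_-\ }V_3\longrightarrow\cdots.\]
Let $U:H\to H$, $\pi:H\to V_\infty$ and $\delta:V_\infty\to H$ be the limits of $\psi^n_+$, $\pi^n_+$ and $\delta^n_+$. They exist by Corollary \ref{cor_relations} and Lemma \ref{lem_limit}.
\end{defn}

\begin{prop}\label{prop_defined}
The module $H$ and the maps $U,\pi,\delta$ are determined by $(Y,K,p)$ up to units, and the three maps form an exact triangle.
\end{prop}
\begin{proof}
Direct limits preserve exactness. Independence of the closures, and of the representatives of the maps, follows by applying Lemma \ref{lem_limit} to the canonical maps.

It remains to vary the Seifert framed tubular neighborhood of $K$. As in \cite[Section 8]{BS15}, an ambient isotopy supported near $K$ and preserving $(K,p)$ gives a diffeomorphism between the two exteriors, which we take to match the parametrized boundaries. It induces the canonical map on $V_\infty$ and commutes with the by-pass maps up to units, so it identifies the two limit triangles. Two such diffeomorphisms differ, up to isotopy, by a diffeomorphism $f$ supported in the interior of a boundary collar. By Theorem \ref{thm_honda}(1), $f$ preserves the isotopy class of a basic slice on that collar. Hence $f_*\psi^n_-\doteq\psi^n_-$ for all $n$, and $f$ acts on $H$ as a unit.
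\end{proof}

Choose an $\al$-grading on $V_1$. By Proposition \ref{prop_shift}, we can choose $\al$-gradings on $V_2,V_3,\dots$ so that every $\psi^n_-$ has degree $0$ and every $\psi^n_+$ has degree $-1$. Then $H$ is graded and $U$ has degree $-1$. To remove the overall shift we use the following lemma.

\begin{lem}\label{lem_bounded}
The grading on $H$ is bounded above.
\end{lem}
\begin{proof}
Since $\pi^{n+1}_-\psi^{n+1}_+\doteq\pi^n_-$, the images of the maps $\pi^n_-$ form an increasing sequence of subspaces of the finite dimensional space $V_\infty$. For large $n$, therefore, $\pi^n_-\psi^n_+$ and $\pi^n_-$ have the same image. By exactness,
\[V_{n+1}={\rm im}(\psi^n_+)+\ker(\pi^n_-)={\rm im}(\psi^n_+)+{\rm im}(\psi^n_-).\]
Neither map raises degrees, so the highest degree of $V_n$ is eventually non-increasing.
\end{proof}

\begin{prop}\label{prop_normal}
Give $V_\infty$ its Alexander grading. There is a unique grading on $H$ for which the maps $V_n\to H$ are homogeneous and $\pi$ has degree $0$. In this grading $U$ has degree $-1$ and $\delta$ has degree $1$.
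\end{prop}
\begin{proof}
We may assume $H\neq0$. The images of the $V_n$ are nested and exhaust $H$, so the first condition determines the grading up to a shift. The Alexander grading is an $\al$-grading. Hence, by Proposition \ref{prop_shift}(1), there are integers $d_n$ such that $\pi^n_+$ has degree $d_n$ and $\delta^n_+$ has degree $1-d_n$.

By Lemma \ref{lem_bounded}, $H$ has a nonzero element of highest degree. It is not in the image of $U$, so $\pi\neq0$. Thus $\pi^{n+1}_+\psi^{n+1}_-\doteq\pi^n_+$ is nonzero for large $n$, and $d_n$ is eventually constant. Exactly one shift makes this constant zero.
\end{proof}

This characterization involves only $\al$, so the grading is determined by $S$, and indeed by its relative homology class. We write its summands as $H_i=\khm(-Y,K,p,S,i)$.

\begin{rem}
The closures used for the grading in \cite[Section 3.1]{Li19} are adapted, because the arcs chosen there cut $T$ into a connected surface of positive genus. By Theorem \ref{thm_grading}, Li's gradings on the $V_n$ are therefore $\al$-gradings.
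\end{rem}

\subsection{Basic properties}
\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $Y$ is arbitrary, it suffices to prove the theorem for $-Y$. Propositions \ref{prop_defined} and \ref{prop_normal} give the module, its grading, and properties (2) and (4). They also split the triangle into exact sequences
\[V_\infty(i)\xrightarrow{\ \delta\ }H_{i+1}\xrightarrow{\ U\ }H_i\xrightarrow{\ \pi\ }V_\infty(i)\xrightarrow{\ \delta\ }H_{i+1},\]
where $V_\infty(i)$ is the summand of Alexander grading $i$. By Theorem \ref{thm_hat}, the map $U:H_{i+1}\to H_i$ is an isomorphism whenever $|i|>g$.

For $i<-g$ this is (3). For $i>g$ it gives $H_i\cong H_{i+1}\cong\cdots$, and these groups vanish by Lemma \ref{lem_bounded}. This is (1). Finally, $H_{g+1}=0$, so $\pi:H_g\to V_\infty(g)$ is an isomorphism. Together with Theorem \ref{thm_hat}, this gives (5).
\end{proof}

\section{The instanton theory}\label{sec_instanton}
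In instanton theory a closure also carries a circle which is disjoint from $M$, meets $R$ once, and runs vertically through $T\times I$ over a point $x\in T$. The bundle is dual to the sum of this circle and $\eta$. The group $I(X|R)$ is the simultaneous generalized eigenspace of $(\mu(R),\mu({\rm pt}))$ with eigenvalues $(2g(R)-2,2)$. Its summand of degree $i$, for a class $\Sigma\in H_2(X)$, is the generalized $2i$-eigenspace of $\mu(\Sigma)$.

\begin{proof}[Proof of Theorem \ref{thm_instanton}]
Each Floer theoretic result of Section \ref{sec_prelim} has an instanton version. Lemma \ref{lem_basic}(1), together with the fact that the eigenvalues are even integers, is \cite[Proposition 7.5]{KM10}. Lemma \ref{lem_basic}(2) holds because cobordism maps intertwine the operators of homologous classes \cite[Section 2.1]{BS22}. Theorem \ref{thm_hat} is in \cite[Section 7]{KM10} and \cite[Section 3]{BS22}. Theorem \ref{thm_bypass} is in \cite{BS16b} and \cite[Theorem 1.20]{BS22}, and the gluing theorem is in \cite{Li18}. Theorem \ref{thm_canonical} is in \cite[Section 9]{BS15}, with the additional requirements that $C$ match the vertical arcs and that $x\notin F_0$.

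It remains to follow the bundle through Sections \ref{sec_grading} and \ref{sec_shift}. In Lemma \ref{lem_extension}(2), isotope $f$ rel $A$ to match the marked points. In Lemma \ref{lem_fibred}, replace $c_1(\sps)$ by a simultaneous eigenvalue of the commuting operators $\mu(\Sigma)$, which is a linear function on $H_2(B)$. In Proposition \ref{prop_degree}, the bundle on $B$ has odd degree on $R$, so $I(B|R)$ is defined. Only the component of $w$ in this space contributes, since both $R$ and a point in $B$ are homologous to their copies in $X$. In the proof of Theorem \ref{thm_grading}, take $x$ outside $R_0\cup F_0$. In Corollary \ref{cor_same}, require the diffeomorphism to preserve the extra circle. This holds throughout Section \ref{sec_shift} for the circle $\{x\}\times S^1$ with $x\in F$, since all the surgeries miss it and all the identifications fix it.

Section \ref{sec_limit} then applies unchanged over $\mathbb C$.
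\end{proof}

\end{document}
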